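\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rems}[prop]{Remarks}
\newtheorem{example}[prop]{Example}
\newtheorem{lab}[prop]{}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb{A}}}
\newcommand{\C}{{\mathbb{C}}}
\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Res}{Res}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The stability constant of a real algebraic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

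\begin{abstract}
Let $C$ be a nonsingular real affine curve of genus $g\ge1$ with real
points and with a nonreal point at infinity. We study the least $\nu$
such that, for all $d$, every nonnegative function of degree $\le2d$
on $C$ is a sum of squares of functions of degree $\le d+\nu$. In
genus one we determine the optimal bound exactly, in every degree. It
is given by a quotient of elliptic integrals, which settles a problem
left open by Scheiderer. In arbitrary genus we prove
$\frac1{2\varrho}\le\nu\le c\,g^2\deg(C)/\varrho$, where $c$ is an
absolute constant and $\varrho$ is the infimum of the harmonic
measures of essential loops, seen from infinity. This gives the order
of growth of $\nu$ in every family of bounded genus and degree. The
factor $g^2$ cannot be replaced by $o(g)$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $C$ be an irreducible nonsingular affine curve over $\R$ that has
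real points and a nonreal point at infinity. The second condition
holds for instance when $C(\R)$ is compact. Then every $f\in\R[C]$
that is nonnegative on $C(\R)$ (psd, for short) is a sum of squares
in $\R[C]$, see \cite{sch:mz}. We ask how large the degrees of the
squares have to be. The answer governs the step at which Lasserre's
relaxation \cite{la} of the convex hull of $C(\R)$ becomes exact.

Scheiderer \cite{sch:conv} proved for genus one that these degrees
can be bounded in terms of the degree of $f$. For the curves
$y^2+q(x)=0$ with $q$ a monic quartic, his bound in degree $m$ is
$N_C-1+\lceil m/2\rceil$. He showed that the \emph{stability
constant} $N_C$ is unbounded as $C$ varies, and left its
determination open. In \cite{sch:sdp} he obtained the existence of
degree bounds in every genus. That proof works over non-archimedean
fields and says nothing about their size, and the paper asks for
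information of this kind. If multipliers are allowed, there are sharp
bounds in terms of discrete invariants of the curve, due to
Blekherman, Smith and Velasco \cite{bsv}. Without multipliers, the
unboundedness of $N_C$ shows that the moduli of the curve must enter.

Here we show how they enter. For every curve of genus one as above,
we find the best possible bound in every degree (Theorem
\ref{genusone}). In particular, if $\alpha<\beta$ are the extreme real
roots of $q$, then
$$N_C\>=\>1+\Bigl\lceil\frac{I_-+I_+}{2\min\{I_-,I_+\}}\Bigr\rceil,
\qquad I_-=\int_{-\infty}^\alpha\frac{dx}{\sqrt{q(x)}},\quad
I_+=\int_\beta^\infty\frac{dx}{\sqrt{q(x)}}.$$
For genus $g\ge1$ in general, let $\nu$ be the least number that has
to be added to half the degree of $f$. We introduce a conformal
invariant $\varrho$ of the curve and its divisor $H$ at infinity, and
prove
$$\frac1{2\varrho}\>\le\>\nu\>\le\>c\,\frac{g^2\deg(H)}\varrho$$
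with an absolute constant $c$ (Theorem \ref{main}). There is no
hypothesis on the topological type of the curve, nor on its distance
from the boundary of moduli space. For $g\ge2$ this falls short of an
exact formula. We show that a factor of order at least $g$ is needed
in the upper bound (Example \ref{genusex}). We do not know the right
power of $g$, or whether $\deg(H)$ can be omitted.

The proofs rest on twisting the cone of sums of squares by the points
of a real torus in the Jacobian. This is in the spirit of Widom's use
of characters and Green's functions for extremal polynomials
\cite{wid}. The last step of the upper bound adapts the mechanism
behind Schm\"udgen's theorem (\cite{sm}, \cite{bw}). Our lower bounds
come from psd functions with only real zeros, whose special role is
known from \cite{sch:tams}, \cite{sch:conv}, \cite{bbs} and
\cite{stub}. For a different problem on real curves, a lower bound of
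metric nature was found by Baldi, Kummer and Plaumann \cite{bkp}.

After some preparations (Sect.~1) we treat genus one in Sect.~2 and
arbitrary genus in Sects.~3 and~4. Consequences for convex hulls are
drawn in Sect.~5.

%-------------------------------------------------------------------%

\section{Sums of squares and divisors}

\begin{lab}\label{setup}
Throughout, $C$ is an irreducible nonsingular affine curve over $\R$
of genus $g\ge1$, with $C(\R)\ne\varnothing$ and with at least one
nonreal point at infinity. We view its nonsingular completion $X$ as
a compact Riemann surface with conjugation $z\mapsto\ol z$. Divisors
are taken on this surface, and $D$ is called \emph{real} if
$D=\ol D$. For meromorphic $s$ put $s^*(z)=\ol{s(\ol z)}$, and call
$s$ real if $s=s^*$. Let $L(D)=\{s\colon\div(s)+D\ge0\}\cup\{0\}$,
and let $L_\R(D)$ be the set of its real elements. We write $\|s\|$
for the supremum of $|s|$ on $X(\R)$.

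Fix a real effective divisor $H$ whose support is the set of points
at infinity. For $f\in\R[C]$ let $\delta(f)$ be the least $m\ge0$ with
$f\in L(mH)$. Let $\theta(f)\le\infty$ be the least $k\ge0$ such that
$f$ is a sum of squares of elements of $L_\R(kH)$, and put
$$\nu\>=\>\nu(C,H)\>:=\>\sup\Bigl\{\theta(f)-\Bigl\lceil\frac12
\delta(f)\Bigr\rceil\colon f\in\R[C]\text{ psd}\Bigr\}.$$
For $y^2+q(x)=0$ and $H=\infty+\ol\infty$, the symbols $\delta$ and
$\theta$ have the same meaning as in \cite{sch:conv}, and $N_C=\nu+1$
by \cite{sch:conv}, Def.~2.16 and Cor.~2.17.
\end{lab}

\begin{lab}\label{cones}
For any divisor $D$ let $\Sigma(D)$ be the cone of all finite sums
$\sum_js_js_j^*$ with $s_j\in L(D)$. It increases with $D$, and
$$\Sigma(D)=\Sigma(\ol D),\qquad
\Sigma(D)\,\Sigma(D')\subset\Sigma(D+D').$$
If $D$ is real then $\Sigma(D)$ consists of the sums of squares of
elements of $L_\R(D)$. This cone is closed in $L_\R(2D)$, since the
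real points are Zariski dense (\cite{ps} Prop.~2.6).

A divisor $\Theta$ will be called \emph{skew} if $\ol\Theta=-\Theta$,
or equivalently, if $\Theta=Z-\ol Z$ for some divisor $Z$. The classes
of skew divisors form the image $T$ of the Jacobian of $X$ under
$a\mapsto a-\ol a$. So $T$ is a compact real torus of dimension~$g$.
If $\div(u)$ is skew then $uu^*$ is a constant, and this constant is
positive since $X(\R)\ne\varnothing$. Therefore \emph{the cone
$\Sigma(D+\Theta)$ depends only on $D$ and on the class of $\Theta$
in $T$}.
\end{lab}

\begin{lem}\label{twist}
If $f\in L_\R(D+\ol D)$ is psd, then $f\in\Sigma(D+\Theta)$ for some
skew divisor~$\Theta$.
\end{lem}

\begin{proof}
Let $f\ne0$. Since $f$ has even order at real points, we have
$\div(f)+D+\ol D=Y+\ol Y$ with $Y\ge0$. By Witt's theorem \cite{witt},
a psd rational function on a real curve is a sum of two squares of
rational functions, so $f=ss^*$. Then $\Theta=Y-D-\div(s)$ is skew,
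and $s\in L(D+\Theta)$.
\end{proof}

So degree bounds for all psd functions follow once we have a divisor
$E$ with $1\in\Sigma(E+\Theta)$ for every skew~$\Theta$.

%-------------------------------------------------------------------%

\section{Genus one: The exact bound}

\begin{lab}
Let $g=1$. Integrating a real holomorphic differential from a real
point, we get $X=\C/\Lambda$ with the usual complex conjugation. We
scale so that $\Lambda\cap i\R=2i\Z$. Then $\Im(z)$ is well defined
modulo $\Z$ for $z\in X$, and $z$ is a real point if and only if
$\Im(z)\in\Z$. The \emph{height} of $p\in X$ is
$$h(p)\>:=\>\operatorname{dist}(\Im(p),\Z)\ \in\ [0,\tfrac12].$$
It does not depend on the choices made. We extend $h$ additively to
divisors. Note that $h(H)>0$. The aim of this section is the following
result.
\end{lab}

\begin{thm}\label{genusone}
Let $C$ have genus one. For every $m\ge1$,
$$\max\bigl\{\theta(f)\colon f\in\R[C]\text{ psd},\ \delta(f)\le m
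\bigr\}\>=\>\Bigl\lceil\frac m2+\frac1{h(H)}\Bigr\rceil.$$
In particular, $\nu=\lceil1/h(H)\rceil$.
\end{thm}

\begin{lab}
By Abel's theorem, the class of $\sum_j\bigl((z_j)-(\ol z_j)\bigr)$ is
determined by $t=\sum_j\Im(z_j)$ modulo $\Z$, and this identifies $T$
with $\R/\Z$. Let $\Theta_t$ be a skew divisor of class $t$. Call a
nonreal point $p$ \emph{upper} if $\Im(p)\equiv h(p)$ modulo $\Z$, so
that $p-\ol p\sim\Theta_{h(p)}$. Each pair of conjugate nonreal points
contains an upper one.

Let $p$ be upper. The space $L(p-\Theta_t)$ is spanned by a single
function $s$. We put $f_{p,t}=ss^*$, an element of
$L_\R(p+\ol p)$ that is well defined up to a positive factor. By the
residue theorem, the linear form $\lambda_p(f)=i\Res_p(f\,dz)$ is real
on the two-dimensional space $L_\R(p+\ol p)$. Its kernel there
consists of the constants.
\end{lab}

\begin{lem}\label{sign}
The number $\lambda_p(f_{p,t})$ is zero for $t\in\{0,h(p)\}$, negative
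for $0<t<h(p)$, and positive for $h(p)<t<1$.
\end{lem}

\begin{proof}
Write $h=h(p)$. After translating by a real point we have $p=ih$. The
divisor of $f_{p,t}$ is $q+\ol q-p-\ol p$, where $q$ is the point
$i(h-2t)$. It vanishes exactly for $t\equiv0,h$ modulo $\Z$. Choose
$x\in L_\R(p+\ol p)$ with $\lambda_p(x)=1$. For all other $t$ we have
$$f_{p,t}\>=\>\lambda_p(f_{p,t})\cdot(x-x(q)).$$
As $f_{p,t}$ is psd, $x(q)$ is real. Moreover
$x(q)\ge\max_{X(\R)}x$ if $\lambda_p(f_{p,t})<0$, and
$x(q)\le\min_{X(\R)}x$ if $\lambda_p(f_{p,t})>0$. By continuity of
$x(q)$, the sign is constant on each of the intervals $(0,h)$ and
$(h,1)$. From $x(iy)=(h-y)^{-1}+O(1)$ near $y=h$ we see that
$x(q)\to+\infty$ for $t\downarrow0$, and $x(q)\to-\infty$ for
$t\uparrow1$.
\end{proof}

\begin{prop}\label{reach}
Let $P=p_1+\cdots+p_r$ \textup($r\ge0$\textup) be a sum of upper
points, with repetitions allowed, such that $P$ and $\ol P$ have
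disjoint supports.
\begin{itemize}
\item[(a)]
If $h(P)\ge1$, then $1\in\Sigma(P-\Theta_t)$ for every $t$.
\item[(b)]
If $h(P)<t<1$, then $1\notin\Sigma(P-\Theta_t)$.
\end{itemize}
\end{prop}

\begin{proof}
Write $h_j=h(p_j)$.

(a) Assume that $h_1$ is the largest height, and let $j\ge2$. We claim
\begin{equation}\label{twopoints}
1\in\Sigma(p_1+p_j-\Theta_t)\quad\text{for }
t\in[0,h_j]\cup[h_1,h_1+h_j].
\end{equation}
This cone contains $f_{p_1,t}$. It also contains $f_{p_1,t-h_j}$,
because $p_j\ge p_j-\ol p_j\sim\Theta_{h_j}$. At the endpoints of the
two intervals, one of these functions is a positive constant. At
interior points $\lambda_{p_1}$ has opposite signs on them, by Lemma
\ref{sign} and $h_j\le h_1\le\frac12$. So a positive combination of
them is constant, and this constant is positive. This proves
\eqref{twopoints}.

For every $l$ we have $1\in\Sigma(p_l)$ and
$1\in\Sigma(p_l-\Theta_{h_l})$. Multiply \eqref{twopoints} by the
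first relation for $l>j$ and by the second for $1<l<j$. Letting $j$
vary, we get $1\in\Sigma(P-\Theta_t)$ for all $t$ in
$[0,h(P)-h_1]\cup[h_1,h(P)]$. This set contains $[0,1]$.

(b) For $r=0$ we have $L(-\Theta_t)=0$. Let $r\ge1$. On the
$r$-dimensional space $L(P-\Theta_t)$ consider
$$\langle s,u\rangle\>=\>i\sum_{p\in\operatorname{supp}(P)}
\Res_p(su^*\,dz).$$
Since $su^*\in L(P+\ol P)$, the residue theorem shows that this form
is hermitian. For $j=1,\dots,r$ let $s_j$ span the subspace
$$L\Bigl(p_j+\sum_{l<j}(p_l-\ol p_l)-\Theta_t\Bigr).$$
For $j<l$ the function $s_js_l^*$ has no pole on $P$, so
$\langle s_j,s_l\rangle=0$. Moreover $s_js_j^*=f_{p_j,t_j}$, where
$t_j=t-h_1-\cdots-h_{j-1}$ lies in $(h_j,1)$. So
$\langle s_j,s_j\rangle>0$ by Lemma \ref{sign}. Hence the $s_j$ are a
basis, and the form is positive definite. But $1=\sum_ju_ju_j^*$
would imply $\sum_j\langle u_j,u_j\rangle=0$.
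\end{proof}

The basis $(s_j)$ imitates the classical Takenaka--Malmquist system on
the circle.

\begin{proof}[Proof of Theorem \ref{genusone}]
Write $H=H_0+Q+\ol Q$, where $H_0$ is supported on $X(\R)$, and
$Q\ne0$ is a sum of upper points with support disjoint from that of
$\ol Q$. There are psd functions with $\delta(f)=m$: add a large
constant to a general element of $L_\R(mQ+m\ol Q)$. So the maximum is
at least $m/2$. Fix an integer $k\ge m/2$ and put
$$P=(2k-m)Q,\qquad
D=\bigl\lfloor\tfrac m2H_0\bigr\rfloor+(m-k)Q+k\ol Q.$$
Then $\deg(D)\ge1$, and $kH=D+P+R$ with $R\ge0$ supported on $X(\R)$.
The spaces $L_\R(mH)$ and $L_\R(D+\ol D)$ have the same psd elements.
Since $h(P)=(k-\frac m2)h(H)$, we have to show that all these elements
lie in $\Sigma(kH)$ if and only if $h(P)\ge1$.

If $h(P)\ge1$, they lie in $\Sigma(D+P)\subset\Sigma(kH)$ by Lemma
\ref{twist} and Proposition \ref{reach}(a).

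Let $h(P)<1$, and put $t=\frac12(1+h(P))$. The sum of the points of
$D+\Theta_t$ in the group $\C/\Lambda$ has imaginary part
$-h(P)+2t\equiv0$ modulo $\Z$, so it is a real point. By Abel's
theorem there is $s$ with $\div(s)=R'-D-\Theta_t$, where $R'\ge0$ is
supported on $X(\R)$. The function $f=ss^*$ is psd and lies in
$L_\R(D+\ol D)$. Assume $f=\sum_jf_j^2$ with $f_j\in L_\R(kH)$. Then
the functions $u_j=f_j/s$ lie in $L(P+R+R'-\Theta_t)$ and satisfy
$\sum_ju_ju_j^*=1$. In particular they are bounded on $X(\R)$, so they
have no real poles. Hence $1\in\Sigma(P-\Theta_t)$, contradicting
Proposition \ref{reach}(b).
\end{proof}

\begin{cor}\label{quartic}
Let $q\in\R[x]$ be a monic separable quartic with smallest real root
$\alpha$ and largest real root $\beta$. The stability constant of the
curve $y^2+q(x)=0$ is
$$N_C\>=\>1+\Bigl\lceil\frac{I_-+I_+}{2\min\{I_-,I_+\}}\Bigr\rceil,
\qquad I_-=\int_{-\infty}^\alpha\frac{dx}{\sqrt{q(x)}},\quad
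I_+=\int_\beta^\infty\frac{dx}{\sqrt{q(x)}}.$$
\end{cor}

\begin{proof}
We can assume that the points at infinity are $\pm ih$ with
$0<h\le\frac12$. Then $x$ is an even function of degree two. It maps
the segment $[0,i]$ injectively onto an arc of $\P^1(\R)$ through
$\infty$, which meets $x(X(\R))$ exactly in its endpoints. So this arc
is the complement of $(\alpha,\beta)$. As $dz$ is a constant multiple
of $dx/y$, we get $h=\min\{I_-,I_+\}/(I_-+I_+)$. Now use $h(H)=2h$ and
$N_C=\nu+1$.
\end{proof}

\begin{example}
Let $q=(x^2-1)\bigl((x+1+\gamma^{-1})^2+3\gamma^{-2}\bigr)$ with
$\gamma>0$. In \cite{sch:conv}, Example 4.10, the estimate
$N_C\ge2+\frac12\sqrt\gamma$ is proved, and numerical data suggest
that it is far from sharp. For $\gamma\to\infty$ we have $I_+\to1$.
Substituting $x=-1-u/\gamma$ in $I_-$ we obtain
$$\lim_{\gamma\to\infty}\frac{N_C}{\sqrt\gamma}\>=\>\frac12
\int_0^\infty\frac{du}{\sqrt{2u(u^2-2u+4)}}\>=\>1.078\ldots$$
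\end{example}

%-------------------------------------------------------------------%

\section{Arbitrary genus: The upper bound}

Now let $g\ge1$ be arbitrary. Let $\pi\colon X\to S$ be the quotient
by conjugation. Then $S$ is a compact connected surface, possibly
non-orientable, with boundary $\partial S=X(\R)$ and Euler
characteristic $1-g$. Homology is taken with coefficients $\Z/2$
unless stated otherwise. The groups $H_1(S)$ and $H_1(S,\partial S)$
have dimension $g$, and are dual under the intersection pairing.

\begin{dfn}
A \emph{loop} is a smooth simple closed curve $\gamma$ in the interior
of $S$. It is \emph{essential} if its class in $H_1(S)$ is nonzero.
Let $\omega_\gamma$ be the continuous function on $X$ that is $0$ on
$X(\R)$, is $1$ on $\pi^{-1}(\gamma)$, and is harmonic elsewhere. We
extend $\omega_\gamma$ additively to divisors, and define the
\emph{harmonic systole} by
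$$\varrho\>=\>\varrho(C,H)\>:=\>\inf\bigl\{\omega_\gamma(H)\colon
\gamma\text{ an essential loop}\bigr\}.$$
\end{dfn}

So $\omega_\gamma(p)$ is the probability that Brownian motion starting
at $p$ hits $\pi^{-1}(\gamma)$ before it hits the real locus.

\begin{thm}\label{main}
There is an absolute constant $c$ such that, for all $C$ and $H$ as in
\ref{setup},
$$\frac1{2\varrho}\>\le\>\nu\>\le\>c\,\frac{g^2\deg(H)}\varrho.$$
\end{thm}

\begin{rems}
\hfil
\smallskip

1.\
We have $0<\varrho\le\deg(H)$. To see positivity, let $p$ be a nonreal
point of $H$. Choose $g$ embedded bands in $S$, each with $\pi(p)$ in
its interior and both ends on $\partial S$, whose cores span
$H_1(S,\partial S)$. An essential loop $\gamma$ has odd intersection
with one of the cores, so it separates the ends of that band. By the
maximum principle, $\omega_\gamma(p)$ is at least the harmonic measure
at $\pi(p)$ of one of the two ends, relative to the band.
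\smallskip

2.\
Let $g=1$ and $H=p+\ol p$, and let $X(\R)$ have two components. Then
$S$ is the cylinder $0\le\Im(z)\le1$. An essential loop separates $p$
from one boundary circle, so $\omega_\gamma(p)\ge h(p)$, and
horizontal circles approach this value. Hence $\varrho=h(H)$, and
Theorem \ref{genusone} reads $\nu=\lceil1/\varrho\rceil$.
\end{rems}

The lower bound will be proved in the next section. For the upper
bound we first show that functions of moderate degree cannot all be
small on a loop, even after $2g$ linear conditions have been imposed.

\begin{prop}\label{notsmall}
There are absolute constants $K\ge2$ and $0<\eps<1$ with the following
property. Let $\gamma$ be a loop, $p$ a nonreal point and $n$ an
integer with $n\,\omega_\gamma(p)\ge Kg$. Then every subspace $W$ of
$L_\R(np+n\ol p)$ of codimension $\le2g$ contains a function $x$ with
$\sup_{\pi^{-1}(\gamma)}|x|>\eps\|x\|$.
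\end{prop}

Write $\Gamma=\pi^{-1}(\gamma)$ and $\Omega=X\smallsetminus X(\R)$.
Since $n\ge2g$, Riemann-Roch gives $\dim(W)\ge2$, so some $x\in W$ has
a pole at $p$. We can therefore assume $p\notin\Gamma$. Let $G$ be the
sum of the Green's functions of $\Omega\smallsetminus\Gamma$ with
poles $p$ and $\ol p$. (Each of them is zero outside the component of
its pole.) Let $Q\subset\C$ be the square $0<\Re(\zeta),\Im(\zeta)<1$,
with center $\zeta_0$, and put $m=21g$.

\begin{lem}\label{squares}
Let $0<\ell\le\omega_\gamma(p)/(5g)$. There are conformal embeddings
$\psi_1,\dots,\psi_m$ of $Q$ into $\Omega\smallsetminus\Gamma$ such
that $G(\psi_j(\zeta))=\ell\Im(\zeta)$, such that $\psi_j(\zeta)$
approaches $\Gamma$ for $\Im(\zeta)\to0$, and such that the sets
$\psi_j(Q)$ and their conjugates are pairwise disjoint.
\end{lem}

\begin{proof}
The Euler characteristic of $\Omega\smallsetminus\Gamma$ is $2-2g$,
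and $G$ vanishes on at most two of its components. So $\{G>0\}$ has
Euler characteristic $\ge-2g$. The gradient of $G$ is transversal to
the boundary of this set. By Poincar\'e-Hopf, $G$ has at most
$2g+2\le4g$ critical points there, counted with multiplicity.

Choose a coordinate $w$ at $p$ with $G=-\log|w|$, and label the
gradient lines descending from $p$ by $\vartheta=\arg(w)$. A critical
point of multiplicity $k$ receives $k+1\le2k$ descending lines. So
after removing at least one and at most $8g$ angles, we are left with
at most $8g$ open intervals of angles whose lines run to the boundary.
For each such interval $I$, sending $\vartheta+it$ to the point with
$G=t$ on the line $\vartheta$ is a conformal embedding of
$I+i(0,\infty)$. Its lines end either all on $\Gamma$ or all on
$X(\R)$. These half-strips are disjoint from each other and from their
conjugates, which consist of lines from $\ol p$.

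By Green's formula the flux of $G$ through $\Gamma$ is
$4\pi\omega_\gamma(p)$, and by symmetry half of it is carried by lines
from $p$. So the intervals whose lines end on $\Gamma$ have total
length $2\pi\omega_\gamma(p)\ge29g\ell$. They contain $29g-8g=m$
disjoint open intervals of length $\ell$. Take the squares standing on
these.
\end{proof}

\begin{proof}[Proof of Proposition \ref{notsmall}]
\emph{Step 1: The constants.} Let $\Delta$ be the closed disc
$|\zeta-\zeta_0|\le\frac1{16}$. By the two-constants theorem there is
an absolute constant $\kappa\ge1$ such that, for $\Phi$ holomorphic on
$Q\smallsetminus\Delta$ with $|\Phi|\le1$,
\begin{equation}\label{kappa}
|\Phi|\le e^{-\kappa/8}\text{ for }\Im(\zeta)\ge\tfrac34
\quad\Longrightarrow\quad
|\Phi|\le\tanh\tfrac\pi{16}\text{ for }|\zeta-\zeta_0|=\tfrac18.
\end{equation}
By the same theorem and Cauchy's estimate there is $0<\eps<1$ such
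that $|u'(\zeta_0)|\le1$ for every holomorphic $u$ on $Q$ with
$|u|\le e^\kappa$ and with $\limsup|u|\le\eps$ along the bottom edge.
Put $K=5\kappa$. Apply Lemma \ref{squares} with $\ell=\kappa/n$, and
write $q_j=\psi_j(\zeta_0)$.

Assume that $|x|\le\eps\|x\|$ on $\Gamma$ for all $x\in W$. The
maximum principle gives $|x|\le\|x\|e^{nG}$ on $\{G>0\}$. Hence the
linear forms $\lambda_j(x)=\Re\,(x\circ\psi_j)'(\zeta_0)$ satisfy
$|\lambda_j(x)|\le\|x\|$ on $W$. The unit ball of the dual of $W$ is
the convex hull of the evaluations at real points and their negatives.
So there are finitely supported signed measures $\mu_j$ on $X(\R)$, of
total variation $\le1$, with $\lambda_j=\mu_j$ on $W$.
\smallskip

\emph{Step 2: An auxiliary function.} We impose fewer than $m$
homogeneous linear conditions on $a\in\R^m$. With at most $2g$
conditions we achieve that $\sum_ja_j(\lambda_j-\mu_j)$ vanishes on
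all of $L_\R(np+n\ol p)$. By Serre duality there is then a meromorphic
differential $\beta$ on $X$ that vanishes to order $\ge n$ at $p$ and
$\ol p$, and whose only singularities are as follows. At $q_j$ it has
principal part $\frac12a_j(\zeta-\zeta_0)^{-2}d\zeta$, and at
$\ol q_j$ the conjugate one. At $\xi\in X(\R)$ it has at most a simple
pole, with residue $-\sum_ja_j\mu_j(\{\xi\})$. Since $2n>2g-2$, this
$\beta$ is unique. Hence it is real and depends linearly on $a$.

The differential $\beta$ has no residues in $\Omega$, and
$H_1(\Omega,\Z)$ has rank $\le2g$. So after at most $4g$ further real
conditions, $\beta=dF$ with $F$ meromorphic on $\Omega$. After at most
two more we can normalize $F(p)=F(\ol p)=0$. Each component of
$\Omega$ contains $p$ or $\ol p$. So $F$ is unique, depends linearly
on $a$, and satisfies $F^*=F$.

The function $v=\Im(F)$ is bounded near $X(\R)$. Its boundary values
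from either side are step functions, which jump by
$\pm\pi\Res_\xi(\beta)$ at $\xi$. The values from the two sides
differ only in sign. Let $\mu=\sum_j|\mu_j|$, a measure of mass
$\le m$. On each of the at most $g+1$ components of $X(\R)$ mark a
point that is not an atom of $\mu$. Walk once around the component,
and whenever the mass passed since the last mark exceeds $2$, set a
new mark just after the current atom. This gives at most
$\frac m2+g+1$ marks. We require that $v$ vanish at all of them.

The number of conditions is at most $7g+3+\frac m2<m$. So we can
satisfy them with $\max_j|a_j|=1$. Then the boundary values of $|v|$
on $X(\R)$ are $\le2\pi$, away from the finitely many atoms of $\mu$.
\smallskip

\emph{Step 3: The contradiction.} Let $\Omega_0$ be $\Omega$ minus the
discs $\psi_j(\Delta)$ and their conjugates, and let
$M=\sup_{\Omega_0}|v|$. Then $0<M<\infty$. The function
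$\Phi=\tanh\bigl(\frac{\pi F}{4M}\bigr)$ is holomorphic on $\Omega_0$,
satisfies $|\Phi|\le1$, and vanishes to order $\ge n$ at $p$ and
$\ol p$. The compact set $\{nG\ge\frac58\kappa\}$ lies in $\Omega_0$,
and on it the maximum principle gives $|\Phi|\le e^{5\kappa/8-nG}$. So
\eqref{kappa} applies to $\Phi\circ\psi_j$. Since
$F=\frac{4M}\pi\operatorname{artanh}(\Phi)$, we get
$|F\circ\psi_j|\le M/4$ for $|\zeta-\zeta_0|=\frac18$.

The holomorphic function $(\zeta-\zeta_0)\,F(\psi_j(\zeta))$ is
therefore bounded by $M/32$ inside this circle. Its value at $\zeta_0$
is $-a_j/2$, whence $M\ge16$. On the other hand, we get
$|F\circ\psi_j|\le M/2$ on $\partial\Delta$ for every $j$. The maximum
principle for the bounded harmonic function $v$ on $\Omega_0$ now
yields $M\le\max\{M/2,\,2\pi\}$. This is a contradiction.
\end{proof}

Next we represent each class in $T$ by two divisors that can be
separated by a bounded function. We need the following form of Jacobi
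inversion.

\begin{lem}\label{paths}
Let $\eta_1,\dots,\eta_g$ be paths in $X$ with real endpoints whose
images under $\pi$ form a basis of $H_1(S,\partial S)$. Then every
skew divisor is linearly equivalent to $Z-\ol Z$, where
$Z=z_1+\cdots+z_g$ and $z_j$ lies on $\eta_j$.
\end{lem}

\begin{proof}
As $z$ runs through $\eta_j$, the class of $z-\ol z$ describes a
closed path in $T$. Its class in the first integral homology of the
Jacobian, which is $H_1(X,\Z)$, is that of the cycle
$\eta_j-\ol\eta_j$. For a closed path $\sigma$ in $X$ we have
$(\eta_j-\ol\eta_j)\cdot\sigma\equiv\pi(\eta_j)\cdot\pi(\sigma)$
modulo~$2$. Moreover $H_1(X)\to H_1(S)$ is surjective, since closed
paths based at a boundary point lift to closed paths. So the cycles
$\eta_j-\ol\eta_j$ are independent modulo $2$, hence over $\Z$. The
sum of our $g$ closed paths is therefore a map $(\R/\Z)^g\to T$ of
nonzero degree. Such a map is surjective.
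\end{proof}

\begin{lab}\label{dfnE}
With $K$ and $\eps$ as in Proposition \ref{notsmall}, put
$$n=\lceil Kg\deg(H)/\varrho\rceil,\qquad k=\lceil4/\eps^2\rceil,
\qquad E=4(k+1)gn\,H',$$
where $H'\le H$ is the sum of the nonreal points at infinity. Let
$B=\{x\in L_\R(E)\colon\|x\|\le1\}$, a compact set.
\end{lab}

\begin{prop}\label{separate}
For every skew divisor $\Theta$ there is $y\in B$ such that $(1+y)^2$
and $(1-y)^2$, and hence $1+y^2$, lie in $\Sigma(E+\Theta)$.
\end{prop}

\begin{proof}
By Lemma \ref{paths} we have $\Theta\sim Z-\ol Z$ with $Z\ge0$ of
degree $g$ and disjoint from $H'$. For $p$ in $H'$ let $W_p$ be the
space of $x\in L_\R(np+n\ol p)$ that vanish on $Z$, with
multiplicities. It has codimension $\le2g$. It is nonzero, and its
nonzero elements are nonconstant. Let $\mathcal W$ be the union of the
unit balls of the spaces $W_p$, and put
$$\phi(z)\>=\>\max_{x\in\mathcal W}\,\min\{1,|x(z)|\}.$$
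This is a continuous function on $S$. Let $U=\{\phi>\eps/2\}$.

Each component of $U$ meets $\partial S$. Indeed, for $x\in W_p$, each
component of $\{|x|>\eps/2\}$ contains $p$ or $\ol p$ by the maximum
principle. So the image of this set in $S$ is connected and contains
$\pi(p)$ if $x\ne0$. For $\|x\|=1$ it also meets $\partial S$.

If $\gamma$ is an essential loop, then
$\omega_\gamma(p)\ge\varrho/\deg(H)$ for some $p$ in $H'$. By
Proposition \ref{notsmall}, the open set $\{\phi<\eps\}$ therefore
contains no essential loop. Choose a compact subsurface $A$ (with
corners) such that $S\smallsetminus U\subset A\subset\{\phi<\eps\}$.
Since $H_1(A)$ is generated by loops, the map $H_1(A)\to H_1(S)$ is
zero. Hence $H^1(S,A)\to H^1(S)$ is surjective. By Lefschetz duality
this says that
$$H_1(S\smallsetminus A,\,\partial S\smallsetminus A)\>\to\>
H_1(S,\partial S)$$
is surjective. Closed paths in $U$ can be joined to $\partial S$
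within $U$. So $H_1(S,\partial S)$ has a basis of paths in $U$ with
endpoints on $\partial S$. We can assume that they avoid $\pi(H')$,
and we lift them to $X$.

Lemma \ref{paths} gives $\Theta\sim Z'-\ol{Z'}$ with
$Z'=z_1+\cdots+z_g$ disjoint from $H'$ and $\pi(z_j)\in U$. Choose
$x_j\in\mathcal W$ with $|x_j(z_j)|>\eps/2$, and put
$$u\>=\>\prod_{j=1}^g\Bigl(1-\frac{x_j^2}{x_j(z_j)^2}\Bigr)
(1-x_j^2)^k,\qquad b\>=\>uu^*\in L_\R(E).$$
Since $(1+kt)(1-t)^k\le1$ for $0\le t\le1$, we have $0\le b\le1$ on
$X(\R)$. Clearly $b$ vanishes on $Z'$. The function $1-b$ vanishes on
$Z$, being a polynomial in the $x_j$ without constant term. Thus
$b\in L(E-Z'+\ol{Z'})$ and $1-b\in L(E-Z+\ol Z)$. By \ref{cones}, both
$b^2$ and $(1-b)^2$ lie in $\Sigma(E-\Theta)=\Sigma(E+\Theta)$. Take
$y=2b-1$.
\end{proof}

Proposition \ref{separate} provides multipliers $1+y^2$ that are
themselves bounded. This allows us to remove them, by a quantitative
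variant of the arguments in \cite{sm} and~\cite{bw}.

\begin{lem}\label{archim}
$2-x^2\in\Sigma(3E)$ for every $x\in B$.
\end{lem}

\begin{proof}
By Lemma \ref{twist} there is a skew $\Theta$ with
$1-x^4\in\Sigma(2E-\Theta)$. Choose $y\in B$ for this $\Theta$ as in
Proposition \ref{separate}. Then
$$2(2-x^2)-(2-y^2)\>=\>(1+y^2)(1-x^4)+(x^2y)^2+(1-x^2)^2$$
lies in $\Sigma(3E)$. Repeat this with $y$ in place of $x$, and so on.
For every $r\ge1$ we obtain $y_r\in B$ with
$(2-x^2)-2^{-r}(2-y_r^2)\in\Sigma(3E)$. Since $B$ is compact and
$\Sigma(3E)$ is closed, the lemma follows for $r\to\infty$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Let $\Theta$ be skew, and choose $y$ as in Proposition \ref{separate}.
Lemma \ref{archim} and the identity
$$4\>=\>(1+y^2)(3-y^2)+(1+y)^2(1-y)^2$$
show that $1\in\Sigma(4E+\Theta)$. If $f$ is psd and $\delta(f)\le2d$,
then $f\in\Sigma(dH-\Theta)$ for some skew $\Theta$, by Lemma
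\ref{twist}. Hence $f\in\Sigma(dH+4E)$. This proves
$\nu\le16(k+1)gn$. Finally $n\le(K+1)g\deg(H)/\varrho$, because
$\varrho\le\deg(H)$.
\end{proof}

%-------------------------------------------------------------------%

\section{Arbitrary genus: Lower bounds}

\begin{lab}\label{cover}
Let $\tilde S\to S$ be a connected unramified double cover, and let
$\tilde X=X\times_S\tilde S$, with conjugation acting on the first
factor. Then $\tilde X$ is an unramified double cover of $X$ in which
all points above $X(\R)$ are real, and its quotient by conjugation is
$\tilde S$. Let $\iota$ be the deck involution, and let $\tilde H$ be
the pull-back of $H$.
\end{lab}

\begin{lem}\label{sphere}
There are $s_1,\dots,s_r\in L_\R(\nu\tilde H)$ with $\sum_js_j^2=1$
and $s_j\circ\iota=-s_j$.
\end{lem}

\begin{proof}
Choose a real meromorphic function $y\ne0$ on $\tilde X$ with
$y\circ\iota=-y$. Then $f=y^2$ is a psd rational function on $X$, and
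$\div(f)=2D$ with $D$ real. Every real divisor of sufficiently large
degree is linearly equivalent to an effective divisor supported on
$X(\R)$ (\cite{sch:tams} p.~1050, see also \cite{bkp}). Apply this to
$D+dH$ for large $d$. After multiplying $y$ by a real rational
function on $X$ we get $\div(f)=2R-2dH$, with $R\ge0$ supported on
$X(\R)$. Then $f=\sum_jf_j^2$ with $f_j\in L_\R((d+\nu)H)$. The
functions $s_j=f_j/y$ satisfy $\sum_js_j^2=1$. So they have no real
poles, and hence they lie in $L(\nu\tilde H)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Let $\gamma$ be an essential loop. Choose $\tilde S$ with nontrivial
monodromy along $\gamma$, and let $s=(s_1,\dots,s_r)$ be as in Lemma
\ref{sphere}. The loop lifts to a path $\sigma$ in $\tilde X$ from a
point $q$ to $\iota q$ or to $\ol{\iota q}$, and we can assume that
$q$ is not a pole of $s$. Write $s(q)=\xi+i\eta$ with
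$\xi,\eta\in\R^r$. From $\sum_js_j^2=1$ we get $\xi\perp\eta$ and
$|\xi|\ge1$. The real function $w=|\xi|^{-1}\sum_j\xi_js_j$ maps
$\tilde X(\R)$ into $[-1,1]$, and $w(\sigma)$ is a path from $|\xi|$
to $-|\xi|$.

View $\omega_\gamma$ as a function on $\tilde X$. It is superharmonic
off the real locus. So
$$V(\zeta)\>=\>\sum_{w(z)=\zeta}\omega_\gamma(z)$$
(sum with multiplicities) is continuous on $\P^1(\C)$ and
superharmonic off $[-1,1]$. We have $V\ge1$ on the union $Y$ of
$w(\sigma)$ and its complex conjugate.

We claim $V(\infty)\ge1$, and we can assume $\infty\notin Y$. Fold
$w(\sigma)$ into the closed upper half-plane, and return along the
mirror image. This closed path in $Y$ winds once around every point of
$[-1,1]\smallsetminus Y$. So the component of
$\P^1(\C)\smallsetminus Y$ that contains $\infty$ misses $[-1,1]$, and
the claim follows from the minimum principle. Therefore
$$1\>\le\>V(\infty)\>\le\>\omega_\gamma(\nu\tilde H)\>=\>
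2\nu\,\omega_\gamma(H).$$
Now take the infimum over $\gamma$.
\end{proof}

The genus cannot be dropped from the upper bound:

\begin{example}\label{genusex}
For every odd $g=2k-1$ there is a curve of genus $g$ with
$\deg(H)=4$ and $\nu\ge g/(6\varrho)$.

Let $R$ be large, let
$S=\{(t,w)\in\C^2\colon w^2=t^{2k}-1,\ |t|\le R\}$, and let $X$ be the
Schottky double of $S$. It has genus $2k-1$. Let $H$ consist of the
two points of $S$ above $t=R/2$ and their mirror images.

Apply Lemma \ref{sphere} to the cover given by $w_1^2=t^k-1$,
$w_2^2=t^k+1$ and $w=w_1w_2$. Above $|t|<R/2$ we can write
$s=a_1(t)w_1+a_2(t)w_2$ with holomorphic vector functions $a_1$,
$a_2$. The euclidean norm $|s|$ is $1$ above $|t|=R$. Comparison with
the Green's function of the disc with pole $R/2$ gives $|s|\le4^\nu$
above $|t|=R/4$. Averaging over the signs of $w_1$ and $w_2$, we get
the same bound for $|a_jw_j|$. Hence
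$|a_j(0)|\le4^\nu((R/4)^k-1)^{-1/2}$. But $|s|\ge1$ everywhere, so
$|a_1(0)|+|a_2(0)|\ge1$. It follows that $\nu\ge\frac k3\log R$ for
large $R$.

Let $\gamma$ be an essential loop, and let $Y$ be the union of
$t(\gamma)$ and the bounded components of its complement. Then $Y$
contains two roots of $t^{2k}-1$. Otherwise it would lie in a simply
connected domain with at most one root, and the preimage of such a
domain consists of discs. So $Y$ contains a continuum
$Y_0\subset\{|t|\le3\}$ whose diameter, and hence whose logarithmic
capacity, is bounded below in terms of $k$. The Green potential, for
the disc $|t|<R$, of the equilibrium probability measure of $Y_0$ is
thus at most $\log R+O_k(1)$ everywhere. At $R/2$ it is
$\log2+O(1/R)$. The sum of $\omega_\gamma$ over the fibres of $t$ is
superharmonic in the disc, and is $\ge1$ on $Y$. Comparing the two
functions at $R/2$ we find
$$\frac12\,\omega_\gamma(H)\>\ge\>
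\frac{\log2+O(1/R)}{\log R+O_k(1)}.$$
So $\varrho\ge1/\log R$ for large $R$, and $\nu\varrho\ge k/3\ge g/6$.
\end{example}

%-------------------------------------------------------------------%

\section{Application: Convex hulls}

Let $C\subset\A^n$ be a closed embedding with $C(\R)$ compact, and let
$H$ be the polar divisor of a general linear form. So $\deg(H)$ is the
degree of $C$. Lasserre's construction associates with the space
$L_\R(kH)$ a lifted linear matrix inequality (LMI) whose matrices have
size $\dim L_\R(kH)$. It describes the convex hull of $C(\R)$ if and
only if $\theta(f)\le k$ for all psd polynomials $f$ of degree $\le1$
(\cite{la} Thm.~2, \cite{sch:conv} 1.4). Taking $k=\nu+1$, Theorem
\ref{main} gives:

\begin{cor}
For a curve of genus $g\ge1$ and degree $d$, this relaxation is exact
as soon as $k\ge1+c\,g^2d/\varrho$. It yields a lifted LMI
representation of the convex hull of $C(\R)$ by matrices of size
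$O(g^2d^2/\varrho)$.\qed
\end{cor}

The \emph{theta-rank} of the ideal of $C$ (see \cite{gpt}) is the
least $k$ such that every psd polynomial of degree $\le1$ is, on $C$,
a sum of squares of polynomials of degree $\le k$.

\begin{cor}
If the closure of $C$ in $\P^n$ is an elliptic normal curve, the
theta-rank of its ideal is
$\bigl\lceil\frac12+\frac1{h(H)}\bigr\rceil$. In particular, the first
relaxation is exact if and only if $h(H)\ge2$.
\end{cor}

\begin{proof}
Elliptic normal curves are projectively normal, so the polynomials of
degree $\le k$ restrict onto $L_\R(kH)$. Apply Theorem \ref{genusone}
with $m=1$.
\end{proof}

Our lower bounds concern the relaxation method only. In genus one,
Kummer and Sinn \cite{ks} have obtained lifted LMI representations
with better size bounds by a different construction.

\begin{thebibliography}{99}

\bibitem{stub}
L.~Baldi, G.~Blekherman, K.~Kozhasov, D.~Plaumann, B.~Reznick,
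R.~Sinn: Stubborn polynomials. Preprint, arXiv:2602.01191.

\bibitem{bbs}
L.~Baldi, G.~Blekherman, R.~Sinn: Nonnegative polynomials and moment
problems on algebraic curves. Preprint, arXiv:2407.06017.

\bibitem{bkp}
L.~Baldi, M.~Kummer, D.~Plaumann: Totally real divisors on curves.
Preprint, arXiv:2509.07544.

\bibitem{bw}
R.~Berr, T.~W\"ormann: Positive polynomials on compact sets.
Manuscripta Math.\ \textbf{104}, 135--143 (2001).

\bibitem{bsv}
G.~Blekherman, G.\,G.~Smith, M.~Velasco: Sharp degree bounds for
sum-of-squares certificates on projective curves. J.~Math.\ Pures
Appl.\ \textbf{129}, 61--86 (2019).

\bibitem{gpt}
J.~Gouveia, P.\,A.~Parrilo, R.\,R.~Thomas: Theta bodies for polynomial
ideals. SIAM J.~Optim.\ \textbf{20}, 2097--2118 (2010).

\bibitem{ks}
M.~Kummer, R.~Sinn: Hyperbolic secant varieties of $M$-curves.
J.~Reine Angew.\ Math.\ \textbf{787}, 125--162 (2022).

\bibitem{la}
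J.\,B.~Lasserre: Convex sets with semidefinite representation. Math.\
Program.\ \textbf{120}, 457--477 (2009).

\bibitem{ps}
V.~Powers, C.~Scheiderer: The moment problem for non-compact
semialgebraic sets. Adv.\ Geom.\ \textbf{1}, 71--88 (2001).

\bibitem{sch:tams}
C.~Scheiderer: Sums of squares of regular functions on real algebraic
varieties. Trans.\ Amer.\ Math.\ Soc.\ \textbf{352}, 1039--1069
(2000).

\bibitem{sch:mz}
C.~Scheiderer: Sums of squares on real algebraic curves. Math.~Z.\
\textbf{245}, 725--760 (2003).

\bibitem{sch:conv}
C.~Scheiderer: Convex hulls of curves of genus one. Adv.\ Math.\
\textbf{228}, 2606--2622 (2011). Numbering as in arXiv:1003.4605.

\bibitem{sch:sdp}
C.~Scheiderer: Semidefinite representation for convex hulls of real
algebraic curves. SIAM J.~Appl.\ Algebra Geom.\ \textbf{2}, 1--25
(2018).

\bibitem{sm}
K.~Schm\"udgen: The $K$-moment problem for compact semi-algebraic
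sets. Math.\ Ann.\ \textbf{289}, 203--206 (1991).

\bibitem{wid}
H.~Widom: Extremal polynomials associated with a system of curves in
the complex plane. Adv.\ Math.\ \textbf{3}, 127--232 (1969).

\bibitem{witt}
E.~Witt: Zerlegung reeller algebraischer Funktionen in Quadrate.
Schiefk\"orper \"uber reellem Funktionenk\"orper. J.~Reine Angew.\
Math.\ \textbf{171}, 4--11 (1934).

\end{thebibliography}

\end{document}
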